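\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Two membranes with different operators]{Singular points of the two membranes problem with different operators}
\author{Claude}
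\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two ordered membranes in $\R^n$ governed by two unrelated second order elliptic operators, linear or quasilinear. Their difference does not solve an obstacle problem. We prove that both membranes are nevertheless twice differentiable at every contact point where the density of the contact set is close to $0$ or to $1$. In particular, blowups at singular free boundary points are unique, and the singular points with nonzero blowup fall into countably rectifiable strata. There is no restriction on the dimension, and the operators need not be close to each other.

The proof rests on an almost monotonicity formula for two different operators. Each Hessian is averaged over the ellipsoids of its own operator, and the difference $P$ of the averages is measured by $\tr(A_+PA_-P)$, where $A_\pm$ are the two coefficient matrices.
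\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:intro}

\subsection{The model problem}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain. This paper is about pairs of functions $u_+\geq u_-$ solving
\begin{equation}\tag{$M$}\label{eq:main}
\ddiv a_\pm(x,\nabla u_\pm)=f_\pm\mp\mu\quad\text{in }\Omega,\qquad \mu\geq0,\qquad \mu=0\quad\text{in }\{u_+>u_-\}.
\end{equation}
The contact force $\mu$ is one of the unknowns. The vector fields $a_\pm\in C^2(\Omega\times\R^n;\R^n)$ and the loads $f_\pm$ are subject to the following conditions:
\begin{itemize}
\item for some $0<\lambda\leq1$ and all $x,\xi,\zeta$,
\begin{equation}\label{eq:ellip}
D_\xi a_\pm(x,\xi)\zeta\cdot\zeta\geq\lambda|\zeta|^2,\qquad |D_\xi a_\pm(x,\xi)|\leq\lambda^{-1};
\end{equation}
\item for some $\Lambda\geq1$,
\begin{equation}\label{eq:smooth}
\begin{gathered}
|D^2_\xi a_\pm|+|D_xD_\xi a_\pm|+|f_\pm|\leq\Lambda,\\
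|a_\pm|+|D_xa_\pm|+|D_x^2a_\pm|\leq\Lambda(1+|\xi|);
\end{gathered}
\end{equation}
\item for some nondecreasing $\omega$ with $\int_0^1\frac{\omega(r)}{r}dr<\infty$,
\begin{equation}\label{eq:dini}
|f_\pm(x)-f_\pm(y)|\leq\omega(|x-y|).
\end{equation}
\end{itemize}
No relation between $a_+$ and $a_-$ is assumed. By a solution of \eqref{eq:main} we mean a pair $u_+\geq u_-$ in $W^{1,2}(\Omega)$ such that
\begin{equation}\label{eq:vi}
\sum_\pm\int\big(a_\pm(x,\nabla u_\pm)\cdot\nabla\phi_\pm+f_\pm\phi_\pm\big)\geq0
\end{equation}
for all $\phi_\pm\in W_0^{1,2}(\Omega)$ with $u_++\phi_+\geq u_-+\phi_-$. The main difficulty is already present when $a_\pm(x,\xi)=A_\pm\xi$ with constant, nonproportional matrices $A_\pm$.

\subsection{Applications}
Problem \eqref{eq:main} describes two elastic membranes which are pressed together and cannot cross. Different operators occur as soon as the materials differ, for instance for two fabrics under tension in different directions. They also occur for isotropic materials. If one energy is the Dirichlet integral and the other is the area, then at a contact point with slope $\xi$ the linearized operators have the matrices $I$ and a multiple of $I-\frac{\xi\otimes\xi}{1+|\xi|^2}$. These are proportional only for $\xi=0$. (Lipschitz solutions of this problem fit our setting once the area integrand is modified for large slopes.)

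A second source is potential theory. Let $G_\pm$ be the fundamental solutions of $-\ddiv(A_\pm\nabla)$, and let $\mu$ be the equilibrium measure for the kernel $G_++G_-$ in a smooth external field $V$. Then, for a suitable constant $c$, the pair $G_+*\mu+V-c$ and $-G_-*\mu$ solves \eqref{eq:main}. Anisotropic Coulomb energies of this kind are studied, for quadratic $V$, in \cite{MMRSV}.

\subsection{Results and Approach}
Write $w=u_+-u_-$, and call a contact point singular if the contact set $\{w=0\}$ has density zero there. For the obstacle problem, Caffarelli \cite{C} proved that the solution has a second order Taylor expansion at each singular point. We ask whether this remains true for \eqref{eq:main}, and show that it does.

More precisely, there is $\delta=\delta(n,\lambda)>0$ with the following property. If the contact set has upper density less than $\delta$, or lower density greater than $1-\delta$, at a contact point $z$, then
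\begin{equation*}
u_\pm(z+x)=u_\pm(z)+\xi\cdot x+\tfrac12U_\pm x\cdot x+o(|x|^2)
\end{equation*}
for a vector $\xi$ and symmetric matrices $U_\pm$ (Theorem \ref{theorem:expansion}). Thus twice differentiability at a contact point can fail only on the measure theoretic boundary of the contact set. For $k\leq n-1$, the singular points at which $U_+-U_-$ has a $k$-dimensional kernel lie on countably many $k$-dimensional Lipschitz graphs (Theorem \ref{theorem:structure}).

To see the difficulty, take constant operators $L_\pm=\ddiv(A_\pm\nabla)$. If $L_+=L_-$, then $w$ solves an obstacle problem and $\mu$ is bounded by the loads. In general $w$ only solves the fourth order equation $L_+L_-w=L_-f_+-L_+f_-$ off the contact set, and the natural bound for $\mu$ involves the Hessians of the unknowns. From one dyadic scale to the next, the mean Hessians may therefore change by a small fraction of their own size. Density zero makes these fractions tend to zero, but it does not make them summable.

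We show that the changes have a sign. Let $U_\pm(r)$ be a weighted mean of $D^2u_\pm$ over an ellipsoid of size $r$ adapted to $A_\pm$, and put $P(r)=U_+(r)-U_-(r)$. Then $rP'(r)$ is an integral against $\mu$ of the matrices
\begin{equation*}
\chi A_\pm^{-1}+\chi'\,A_\pm^{-1}y\otimes A_\pm^{-1}y,
\end{equation*}
where $\chi\geq0$ is a cutoff function and $ry$ ranges over the contact set. Pair these matrices with $P$ in the scalar product $\langle X,Y\rangle=\tr(A_+XA_-Y)$. For \emph{both} signs, the first term gives a nonnegative multiple of $\tr(A_\mp P)$ and the second term contains the factor $Py$. When $w$ is close to a nonzero quadratic polynomial, $P$ is almost nonnegative and the contact set is almost contained in its kernel, so the first term dominates (Theorem \ref{theorem:mono}). Scales at which $w$ is not close to such a polynomial contribute a summable error. The outcome is that $\int\mu(x)|x-z|^{-n}dx<\infty$, and hence that both mean Hessians converge.

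\subsection{Relation to earlier work}
The two membranes problem goes back to Vergara Caffarelli \cite{V}. For a common operator, Silvestre \cite{Si} obtained the optimal regularity and reduced the free boundary to that of an obstacle problem; see \cite{CV,SY1} for several membranes. The regularity question for different operators was taken up by Caffarelli, De Silva and Savin \cite{CDS1}. They proved H\"older continuity in general, and $C^{1,\gamma}$ regularity when the orders of the operators differ. Fully nonlinear operators tied by a compatibility condition are treated in \cite{CDV}. We are not aware of a published result on singular points for two unrelated second order operators.

For the obstacle problem, uniqueness of singular blowups follows from the Alt--Caffarelli--Friedman formula \cite{ACF,C}, or from the formulas of Weiss \cite{W} and Monneau \cite{Mo}. Finer results are in \cite{FS}. All these formulas use a single family of balls, and the Alt--Caffarelli--Friedman formula is known to lose its exponent for nonproportional operators \cite{CDS2,ST}. Savin and Yu \cite{SY2} analyze the singular set of the fully nonlinear obstacle problem without monotonicity formulas, but they rely on the maximum principle for a single equation.

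The idea of following a quadratic projection of the solution through the scales is due to Andersson, Shahgholian and Weiss \cite{ASW}. Andersson, Lindgren and Shahgholian \cite{ALS} combined it with the smallness of the contact set. In those papers the right hand side is bounded a priori. What is new here is the scalar product in which the increments of the projection have a sign, and which replaces that bound.

Two things are not proved in this paper. We do not obtain a $C^{1,1}$ estimate at points where the contact set has intermediate density. We also do not show that the blowup depends continuously on the singular point, which is why we get countably many Lipschitz graphs where \cite{C} gives, locally, a single $C^1$ manifold.

\subsection{Organization of the paper}
Section \ref{section:existence} contains existence and the Lipschitz and $W^{2,2}$ estimates. In Section \ref{section:first} we show that the membranes have a common tangent plane at the points under consideration. Section \ref{section:prelim} collects properties of their quadratic approximations. The main theorems are stated and proved in Section \ref{section:second}. The monotonicity formula is derived in Appendix \ref{section:apndx}, which is independent of the other sections.

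Constants depending only on $n$ and $\lambda$ are called universal and are denoted by $C$ and $c$. A subscript, as in $C_\tau$, indicates a further dependence. For a matrix, $|\cdot|$ is the operator norm. We fix the exponents
\begin{equation*}
s=\frac{2n}{n+1},\qquad \gamma=\frac1s-\frac12=\frac1{2n}.
\end{equation*}

\section{Existence and Basic Estimates}\label{section:existence}

\begin{proposition}\label{proposition:exist}
If $g_+\geq g_-$ belong to $W^{1,2}(\Omega)$, then \eqref{eq:main} has exactly one solution with $u_\pm-g_\pm\in W^{1,2}_0(\Omega)$.
\end{proposition}

\begin{proof}
The ordered pairs with these boundary values form a nonempty closed convex set. By \eqref{eq:ellip}, the operator in \eqref{eq:vi} is Lipschitz and strongly monotone on it, so \cite[Chapter III]{KS} applies.
\end{proof}

Testing \eqref{eq:vi} with $\pm(\phi,\phi)$, and with $(\phi,0)$ for $\phi\geq0$, we find that
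\begin{equation*}
\mu:=f_+-\ddiv a_+(x,\nabla u_+)=\ddiv a_-(x,\nabla u_-)-f_-
\end{equation*}
is a nonnegative measure. The next lemma is proved by the usual difference quotient and Moser arguments, applied to both membranes at once. We state it in a form suited to rescaling.

\begin{lemma}\label{lemma:basic}
Let $b_\pm\in C^1(B_1\times\R^n;\R^n)$ satisfy \eqref{eq:ellip}, and suppose that
\begin{equation*}
|b_\pm(x,0)|\leq H,\qquad|D_xb_\pm(x,\xi)|\leq|\xi|+H,\qquad|F_\pm|\leq H.
\end{equation*}
Let $v_+\geq v_-$ satisfy \eqref{eq:vi} in $B_1$ with $b_\pm,F_\pm$ in place of $a_\pm,f_\pm$, and let $\nu$ be the contact force. Then
\begin{equation*}
\norm{\nabla v_\pm}_{L^\infty(B_{1/2})}+\norm{D^2v_\pm}_{L^2(B_{1/2})}+\norm{\nu}_{L^2(B_{1/2})}\leq C\Big(\sum_\pm\norm{v_\pm}_{L^2(B_1)}+H\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $0\leq\zeta\leq1$ denote a cutoff function. The pair $\phi_\pm=-\zeta^2v_\pm$ is admissible, and it bounds $\norm{\nabla v_\pm}_{L^2(B_{7/8})}$ by the right hand side.

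Fix a coordinate direction $e_i$ and a small $h>0$. Write $v^h=v(\cdot+he_i)$ and $D_hv=(v^h-v)/h$. Let $T$ be a nondecreasing Lipschitz function, and put $\psi_\pm=\zeta^2T(D_hv_\pm)$ and $d=v_+-v_-$. Then $\psi_+-\psi_-=\vartheta\,(d^h-d)$ with a bounded function $\vartheta\geq0$. For small $t>0$, both $d+t(\psi_+-\psi_-)$ and $d^h-t(\psi_+-\psi_-)$ are convex combinations of $d$ and $d^h$, hence nonnegative. We may therefore test the inequality for $v_\pm$ with $t\psi_\pm$, and the translated inequality for $v_\pm^h$ with $-t\psi_\pm$. Adding the two gives
\begin{equation}\label{eq:dq}
\sum_\pm\int\big(D_h[b_\pm(x,\nabla v_\pm)]\cdot\nabla\psi_\pm-F_\pm D_{-h}\psi_\pm\big)\leq0.
\end{equation}
Here $D_h[b_\pm(x,\nabla v_\pm)]=B_\pm\nabla D_hv_\pm+E_\pm$, where the matrices $B_\pm$ obey the bounds in \eqref{eq:ellip} and $|E_\pm|\leq|\nabla v_\pm|+H$. The choice $T(t)=t$ and Young's inequality yield the bound for $D^2v_\pm$ in $L^2(B_{3/4})$. The bound for $\nu=F_+-\ddiv b_+(x,\nabla v_+)$ follows.

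Now we can let $h\to0$ in \eqref{eq:dq}. Take $T(t)=t\min\{|t|,k\}^{p-2}$ with $p\geq2$, and let $Z$ be the maximum of $H$ and all the $|\p_iv_\pm|$. Young's inequality gives
\begin{equation*}
\sum_\pm\int\zeta^2T'(\p_iv_\pm)|\nabla\p_iv_\pm|^2\leq Cp\int(\zeta^2+|\nabla\zeta|^2)Z^p.
\end{equation*}
Let $k\to\infty$, sum over $i$ and use the Sobolev inequality. For $\frac12\leq\rho<\rho'\leq\frac34$ we obtain
\begin{equation*}
\norm{Z}_{L^{pn/(n-1)}(B_\rho)}\leq\Big(\frac{Cp^3}{(\rho'-\rho)^2}\Big)^{1/p}\norm{Z}_{L^p(B_{\rho'})}.
\end{equation*}
Iteration gives $\norm{Z}_{L^\infty(B_{1/2})}\leq C\norm{Z}_{L^2(B_{3/4})}$.
\end{proof}

\begin{corollary}\label{corollary:basic}
Solutions of \eqref{eq:main} belong to $W^{1,\infty}_{loc}(\Omega)\cap W^{2,2}_{loc}(\Omega)$. The force $\mu$ is a function in $L^2_{loc}(\Omega)$ which vanishes a.e. in $\{u_+>u_-\}$.
\end{corollary}

\begin{proof}
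Apply Lemma \ref{lemma:basic} to $u_\pm(z+rx)/r$ with $\Lambda r\leq1$. In the open set $\{u_+>u_-\}$, all small smooth variations with compact support are admissible.
\end{proof}

\begin{notation}
From now on $u_\pm$ is a solution of \eqref{eq:main} and $w=u_+-u_-$. We denote the contact set by $\cC=\{w=0\}$, and put $\Theta(z,r)=|\cC\cap B_r(z)|/|B_r|$.
\end{notation}

Three elementary facts will be used repeatedly on $B=B_{1/4}$ or $B=B_{1/2}$. First, $W^{1,2}(B)$ embeds in $L^{2n/(n-1)}(B)$, the dual of $L^s(B)$. Second, by H\"older's inequality,
\begin{equation}\label{eq:holder}
\begin{split}
\norm{\phi}_{L^s(B)}&\leq|\{\phi\neq0\}|^\gamma\norm{\phi}_{L^2(B)},\\
\norm{\phi}_{L^2(B)}&\leq C|\{\phi\neq0\}|^\gamma\norm{\phi}_{W^{1,2}(B)}.
\end{split}
\end{equation}
Third, averaging over $B\cap B_\sigma(x)$ shows that
\begin{equation}\label{eq:interp}
\norm{\phi}_{L^\infty(B)}\leq\sigma\norm{\nabla\phi}_{L^\infty(B)}+C\sigma^{-n/2}\norm{\phi}_{L^2(B)},\qquad0<\sigma\leq\tfrac14.
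\end{equation}

\section{First Order Regularity of Solutions}\label{section:first}

In this section we find the slope at which the two operators will be linearized.

\begin{definition}\label{definition:sparse}
Let $z\in\cC$ and $B_R(z)\Subset\Omega$. We call $z$ \emph{$(\delta,R)$-sparse} if $\Theta(z,r)\leq\delta$ for all $r\leq R$, and \emph{$(\delta,R)$-dense} if $\Theta(z,r)\geq1-\delta$ for all $r\leq R$.
\end{definition}

At such a point, the \emph{data} are $n$, $\lambda$, $\Lambda$, $\omega$, $R$ and a bound for $|\nabla u_\pm|$ in $B_R(z)$. The letter $K$ denotes constants depending only on the data, which may change from line to line.

\begin{proposition}\label{proposition:first}
There are universal $\delta_1,\beta\in(0,\frac12)$ such that, if $z$ is $(\delta_1,R)$-sparse or $(\delta_1,R)$-dense, then for some $\xi_0\in\R^n$,
\begin{equation*}
|\nabla u_\pm(x)-\xi_0|\leq K|x-z|^\beta\quad\text{a.e. in }B_R(z).
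\end{equation*}
\end{proposition}

\begin{proof}
Take $z=0$ and set
\begin{equation*}
X(r)=\min_{\xi\in\R^n}\max_\pm\norm{\nabla u_\pm-\xi}_{L^\infty(B_r)}.
\end{equation*}
It suffices to find a universal $\tau\leq\frac18$ such that
\begin{equation}\label{eq:X}
X(\tau r)\leq\tfrac12X(r)+Kr\quad\text{for }r\leq\min\{R,\Lambda^{-1}\}.
\end{equation}
Indeed, this gives $X(r)\leq Kr^\beta$ with $\tau^\beta=\frac12$, and the minimizing vectors then converge at the same rate.

Let $\xi$ be a minimizer for $X=X(r)$, and define
\begin{equation*}
v_\pm(x)=\frac{u_\pm(rx)-u_\pm(0)}{r}-\xi\cdot x,\qquad b_\pm(x,\zeta)=a_\pm(rx,\xi+\zeta)-a_\pm(0,\xi).
\end{equation*}
Then $v_+\geq v_-$, $v_\pm(0)=0$ and $|\nabla v_\pm|\leq X$ in $B_1$. Lemma \ref{lemma:basic} applies with $H=Kr$, so the rescaled force satisfies $\norm{\nu}_{L^2(B_{1/2})}\leq CX+Kr$. Note also that $|b_\pm(x,\nabla v_\pm)-b_\pm(0,\nabla v_\pm)|\leq Kr$.

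In the sparse case, let $h_\pm$ solve $\ddiv b_\pm(0,\nabla h_\pm)=0$ in $B_{1/2}$ with boundary values $v_\pm$. Test the difference of the equations with $v_\pm-h_\pm$, and estimate $\norm{\nu}_{L^s}$ by \eqref{eq:holder}. This gives
\begin{equation}\label{eq:v-h}
\norm{v_\pm-h_\pm}_{L^2(B_{1/2})}\leq C\delta_1^\gamma X+Kr.
\end{equation}

In the dense case, let $h_+=h_-$ solve $\ddiv(b_++b_-)(0,\nabla h_\pm)=0$ in $B_{1/2}$ with boundary values $v_-$. The force cancels in the sum of the equations for $v_\pm$. Moreover, $v_+-v_-$ and its gradient vanish a.e. on the contact set, so $\norm{v_+-v_-}_{W^{1,2}(B_1)}\leq C\delta_1^{1/2}X$. Testing the sum with $v_--h_-$ gives \eqref{eq:v-h} again.

In both cases $\norm{\nabla h_\pm}_{L^2(B_{1/2})}\leq CX$. The De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}, applied to the derivatives of $h_\pm$, gives $\norm{\nabla h_\pm}_{C^{\alpha}(B_{1/4})}\leq CX$ with a universal $\alpha\in(0,1)$. Let $\ell_\pm$ be the affine Taylor polynomial of $h_\pm$ at $0$. By \eqref{eq:v-h} and \eqref{eq:interp} with $\sigma=\tau^2$,
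\begin{equation*}
|v_\pm-\ell_\pm|\leq t:=C\tau^{1+\alpha}X+C_\tau(\delta_1^\gamma X+Kr)\quad\text{in }B_{2\tau}.
\end{equation*}
The affine function $\ell_+-\ell_-$ is at least $-2t$ in $B_{2\tau}$ and at most $2t$ at the origin. Hence its modulus is at most $6t$, and $|v_\pm-\ell_+|\leq7t$ in $B_{2\tau}$. Applying Lemma \ref{lemma:basic} to $(v_\pm-\ell_+)(2\tau x)/(2\tau)$, we get $X(\tau r)\leq Ct/\tau+Kr$. This proves \eqref{eq:X} if first $\tau$ and then $\delta_1$ are chosen small.
\end{proof}

\section{Preliminary Properties of Quadratic Approximations}\label{section:prelim}

Throughout this section the origin is $(\delta_1,R)$-sparse or $(\delta_1,R)$-dense, and $\xi_0$ is given by Proposition \ref{proposition:first}. Let $A_\pm$ be the symmetric part of $D_\xi a_\pm(0,\xi_0)$, so that $\lambda I\leq A_\pm\leq\lambda^{-1}I$. Put
\begin{equation*}
L_\pm v=\tr(A_\pm D^2v),\qquad c_\pm=f_\pm(0)-(\ddiv_xa_\pm)(0,\xi_0).
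\end{equation*}
By Corollary \ref{corollary:basic} we may expand the divergence in \eqref{eq:main}. Using \eqref{eq:smooth} and \eqref{eq:dini}, we obtain a.e. in $B_R$
\begin{equation}\label{eq:frozen}
L_\pm u_\pm=c_\pm\mp\mu+g_\pm,\qquad|g_\pm|\leq\omega(|x|)+K|x|^\beta(1+|D^2u_\pm|).
\end{equation}
We write $\mu_r(x)=\mu(rx)$ and $g_{\pm,r}(x)=g_\pm(rx)$. A quadratic polynomial means one of degree at most two. All radii are at most $r_0$, a small number depending only on the data.

Subtracting the same function from both membranes does not affect the constraint. We use this to remove a common quadratic part from the estimates.

\begin{lemma}\label{lemma:gauge}
Let $q$ be a quadratic polynomial with $\norm{(u_+-q)(r\,\cdot)}_{L^2(B_1)}\leq Kr^{1+\beta}$. Set
\begin{equation*}
\tilde u_\pm(x)=\frac{(u_\pm-q)(rx)}{r^2},\qquad Y=\sum_\pm\big(\norm{\tilde u_\pm}_{L^2(B_1)}+|c_\pm-L_\pm q|\big).
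\end{equation*}
Then
\begin{align}
\norm{\nabla\tilde u_\pm}_{L^\infty(B_{1/2})}+\norm{\mu_r}_{L^2(B_{1/2})}&\leq C(Y+\omega(r))+Kr^\beta(1+|D^2q|),\label{eq:gauge1}\\
\norm{g_{\pm,r}}_{L^2(B_{1/2})}&\leq C\omega(r)+Kr^\beta(1+|D^2q|+Y).\label{eq:gauge2}
\end{align}
\end{lemma}

\begin{proof}
By Proposition \ref{proposition:first} and the equivalence of norms on polynomials,
\begin{equation*}
\norm{\nabla q-\xi_0}_{L^\infty(B_r)}+r|D^2q|\leq Kr^\beta.
\end{equation*}
The pair $\tilde u_\pm$ solves the problem in $B_1$ with force $\mu_r$ and with
\begin{align*}
b_\pm(x,\zeta)&=r^{-1}\big[a_\pm(rx,\nabla q(rx)+r\zeta)-a_\pm(rx,\nabla q(rx))\big],\\
F_\pm(x)&=\big[f_\pm-\ddiv a_\pm(\cdot,\nabla q)\big](rx).
\end{align*}
We have $b_\pm(x,0)=0$, and \eqref{eq:smooth} gives $|D_xb_\pm|\leq C\Lambda r(1+|D^2q|)|\zeta|\leq|\zeta|$ for $r\leq r_0$. Also
\begin{equation*}
|F_\pm|\leq|c_\pm-L_\pm q|+\omega(r)+Kr^\beta(1+|D^2q|).
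\end{equation*}
Lemma \ref{lemma:basic} now gives \eqref{eq:gauge1}, together with the same bound for $\norm{D^2\tilde u_\pm}_{L^2(B_{1/2})}$. Since $(D^2u_\pm)(rx)=D^2q+D^2\tilde u_\pm(x)$, inequality \eqref{eq:gauge2} follows from \eqref{eq:frozen}.
\end{proof}

\begin{definition}\label{definition:excess}
Among the quadratic polynomials with $L_\pm q_\pm=c_\pm$, let $q_\pm=q^r_\pm$ be closest to $u_\pm$ in $L^2(B_r)$. Define
\begin{equation*}
v_\pm(x)=\frac{(u_\pm-q_\pm)(rx)}{r^2},\qquad p(x)=\frac{(q_+-q_-)(rx)}{r^2},\qquad e(r)=\sum_\pm\norm{v_\pm}_{L^2(B_1)}.
\end{equation*}
Let $U_\pm(r)$ be the mean Hessians \eqref{eq:U}, and put
\begin{gather*}
P(r)=U_+(r)-U_-(r),\qquad S(r)=|U_+(r)|+|U_-(r)|+e(r),\\
\e(r)=\omega(r)+K_0r^\beta(1+S(r)).
\end{gather*}
Here $K_0$ is a large constant depending only on the data, which is fixed in the next proof.
\end{definition}

We omit the argument $r$ when it is clear. By minimality,
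\begin{equation}\label{eq:e-compare}
e(\rho)\leq(r/\rho)^{\frac n2+2}e(r)\quad\text{for }\rho\leq r.
\end{equation}
Since $w(rx)/r^2=p+v_+-v_-$ is nonnegative, the number $t=\norm{v_+-v_-}_{L^\infty(B_{1/2})}$ satisfies
\begin{equation}\label{eq:p}
p\geq-t\quad\text{in }B_{1/2},\qquad|p(y)|\leq t\quad\text{if }y\in B_{1/2}\text{ and }ry\in\cC.
\end{equation}

\begin{lemma}\label{lemma:size}
We have $|U_\pm-D^2q_\pm|\leq Ce$, $\norm{g_{\pm,r}}_{L^2(B_{1/2})}\leq C\e$, and
\begin{equation}\label{eq:size}
\norm{\nabla v_\pm}_{L^\infty(B_{1/2})}+\norm{\mu_r}_{L^2(B_{1/2})}\leq C(|P|+e+\e).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $U_\pm-D^2q_\pm$ is the integral of $D^2v_\pm$ against a test function with universally bounded derivatives. Two integrations by parts prove the first claim.

Comparing $q_+$ with $u_+(0)+\xi_0\cdot x+c_+|x|^2/(2\tr A_+)$, we see that Lemma \ref{lemma:gauge} applies to $q=q_+$. In that lemma $\tilde u_+=v_+$, $\tilde u_-=v_--p$ and $c_--L_-q=-L_-p$. Writing $\norm{p}=\sup_{B_1}|p|$, we therefore have $Y\leq C(\norm p+e)$. Since $|D^2q_+|\leq CS$, the left hand side of \eqref{eq:size} is at most $C(\norm p+e+\e)$ if $K_0$ is large.

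It remains to control the affine part of $p$. As $0\in\cC$, \eqref{eq:p} gives $|p(0)|\leq t$, and then $|\nabla p(0)|\leq4t+|D^2p|$. Together with \eqref{eq:interp}, this yields
\begin{equation*}
\norm p\leq C(t+|P|+e)\leq C\sigma(\norm p+e+\e)+C_\sigma e+C|P|.
\end{equation*}
A small universal $\sigma$ gives $\norm p\leq C(|P|+e+\e)$, which proves \eqref{eq:size}. Finally, \eqref{eq:gauge2} bounds $\norm{g_{\pm,r}}_{L^2(B_{1/2})}$ by $C\omega(r)+Kr^\beta(1+S+\e)$, with $K$ independent of $K_0$. This is at most $C\e$ if $K_0$ is large and $r_0$ is small.
\end{proof}

The next lemma verifies the hypothesis of the monotonicity formula.

\begin{lemma}\label{lemma:kernel}
For each $\theta>0$ there is $\e_0=\e_0(n,\lambda,\theta)\in(0,1)$ such that $e+\e\leq\e_0|P|$ implies
\begin{equation*}
P\geq-\theta|P|I,\qquad|Py|\leq\theta|P|\quad\text{whenever }y\in B_{1/4}\text{ and }ry\in\cC.
\end{equation*}
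\end{lemma}

\begin{proof}
By \eqref{eq:interp} and \eqref{eq:size}, $t\leq(C\sigma+C_\sigma\e_0)|P|$. Hence, given $0<\rho\leq\frac14$, we can choose $\sigma$ and then $\e_0$ so that
\begin{equation*}
t\leq\rho^2|P|\quad\text{and}\quad|D^2p-P|\leq\rho^2|P|.
\end{equation*}
For $|x|=\frac12$, \eqref{eq:p} gives $D^2p\,x\cdot x=p(x)+p(-x)-2p(0)\geq-4t$. Thus $P\geq-17\rho^2|P|I$.

Let $y\in B_{1/4}$ with $ry\in\cC$. Moving from $y$ a distance $\rho$ in the direction $-\nabla p(y)$, and using $|D^2p|\leq2|P|$, we find
\begin{equation*}
-t\leq t-\rho|\nabla p(y)|+\rho^2|P|.
\end{equation*}
So $|\nabla p(y)|\leq3\rho|P|$. This holds in particular for $y=0$. Therefore $|D^2p\,y|\leq6\rho|P|$ and $|Py|\leq7\rho|P|$. Now take $\rho$ small in terms of $\theta$.
\end{proof}

\begin{lemma}\label{lemma:decay}
There is a universal $\tau\in(0,\frac14)$ such that
\begin{align*}
e(\tau r)&\leq\tfrac14e(r)+C\big(\norm{\mu_r}_{L^s(B_{1/2})}+\e(r)\big),\\
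|P(\tau r)-P(r)|&\leq C\big(\norm{\mu_r}_{L^s(B_{1/2})}+\e(r)\big).
\end{align*}
\end{lemma}

\begin{proof}
We have $L_\pm v_\pm=\mp\mu_r+g_{\pm,r}$. Let $h_\pm$ be the $L_\pm$-harmonic function in $B_{1/2}$ with boundary values $v_\pm$. The energy estimate gives
\begin{equation*}
\norm{v_\pm-h_\pm}_{L^2(B_{1/2})}\leq CE,\qquad E:=\norm{\mu_r}_{L^s(B_{1/2})}+\e(r).
\end{equation*}
The second order Taylor polynomial $T_\pm$ of $h_\pm$ at $0$ satisfies $L_\pm T_\pm=0$ and $|h_\pm-T_\pm|\leq C\tau^3(e+E)$ in $B_\tau$. Using $q_\pm+r^2T_\pm(\cdot/r)$ as a competitor at the scale $\tau r$, we get $e(\tau r)\leq C\tau e(r)+C_\tau E$. Fix $\tau$ with $C\tau\leq\frac14$. The second inequality follows by integrating \eqref{eq:U-bound} over $[\tau r,r]$.
\end{proof}

\section{Second Order Regularity and the Singular Set}\label{section:second}

We now state the main results.

\begin{theorem}\label{theorem:expansion}
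There is $\delta=\delta(n,\lambda)\in(0,\frac12)$ with the following property. Assume \eqref{eq:ellip}--\eqref{eq:dini}, let $u_\pm$ solve \eqref{eq:main}, and let $z$ be $(\delta,R)$-sparse or $(\delta,R)$-dense. Then there are $\xi_0\in\R^n$ and symmetric matrices $U_\pm^z$ such that
\begin{equation}\label{eq:expansion}
u_\pm(z+x)=u_\pm(z)+\xi_0\cdot x+\tfrac12U^z_\pm x\cdot x+o(|x|^2)\quad\text{as }x\to0,
\end{equation}
and
\begin{equation}\label{eq:C11}
|\nabla u_\pm(z+x)-\xi_0|\leq K|x|\quad\text{for a.e. }x\in B_R,
\end{equation}
where $K$ depends only on the data. In the dense case $U_+^z=U_-^z$. In the sparse case
\begin{equation}\label{eq:potential}
\int_{B_{R/2}(z)}\frac{\mu(x)}{|x-z|^n}\,dx\leq K.
\end{equation}
\end{theorem}

\begin{definition}\label{definition:strata}
Let $\cS$ be the set of $z\in\cC$ with $\limsup_{r\to0}\Theta(z,r)<\delta$. It contains all singular points. For $z\in\cS$ put $P_z=U_+^z-U_-^z$, and let
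\begin{equation*}
\cS_k=\{z\in\cS:\dim\ker P_z=k\},\qquad 0\leq k\leq n.
\end{equation*}
\end{definition}

\begin{theorem}\label{theorem:structure}
Assume \eqref{eq:ellip}--\eqref{eq:dini}, and let $u_\pm$ solve \eqref{eq:main}.
\begin{enumerate}[(i)]
\item If the expansion \eqref{eq:expansion} fails at $z\in\cC$, then both $\cC$ and its complement have upper density at least $\delta$ at $z$.
\item For every $z\in\cS$ we have $P_z\geq0$, and $w(z+rx)/r^2\to\frac12P_zx\cdot x$ locally uniformly as $r\to0$. If $P_z\neq0$, then $\Theta(z,r)\to0$.
\item For $k\leq n-1$ and any $\rho>0$, the set $\cS_k$ is covered by countably many $k$-dimensional graphs with Lipschitz constant at most $\rho$.
\end{enumerate}
\end{theorem}

We take $z=0$ and $\delta\leq\delta_1$, and keep the notation of Section \ref{section:prelim}. Let $\theta$, $c_0$, $\kappa$, $m(r)$ and $N(r)$ be as in Appendix \ref{section:apndx}, applied to \eqref{eq:frozen}. The error $G(r)$ defined there is at most $C\e(r)$ by Lemma \ref{lemma:size}. Let $\e_0$ correspond to $\theta$ in Lemma \ref{lemma:kernel}. It is universal. We define
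\begin{equation*}
\Psi(r)=N(r)+c_0\int_{\kappa r}^{r/4}m(\rho)\frac{d\rho}{\rho},\qquad D(r)=\max\Big\{e(r)-\frac{\e_0}2|P(r)|,\,0\Big\}.
\end{equation*}
The first of the next two lemmas says that $\Psi$ is monotone up to the error $D+\e$. The second says that $D$ decays at sparse points.

\begin{lemma}\label{lemma:Psi}
The function $\Psi$ is locally Lipschitz in $(0,r_0]$, and for a.e. $r$,
\begin{equation*}
r\Psi'(r)\geq c_0m(\kappa r)-C(D(r)+\e(r)).
\end{equation*}
\end{lemma}

\begin{proof}
Since $N$ is a norm of the smooth function $P$, it is locally Lipschitz. The claim is equivalent to
\begin{equation}\label{eq:N-all}
rN'(r)\geq2c_0m(\kappa r)-c_0m(r/4)-C(D+\e).
\end{equation}
Suppose that $e+\e\leq\e_0|P|$. Then $P\neq0$, and $\mu$ vanishes a.e. outside $\cC$, so \eqref{eq:N-all} follows from Lemma \ref{lemma:kernel} and Theorem \ref{theorem:mono}.

Otherwise $\frac{\e_0}2|P|\leq D+\e$, and hence $|P|+e\leq C(D+\e)$. By \eqref{eq:size}, $m(\kappa r)+m(r/4)\leq C(D+\e)$. By \eqref{eq:U-bound}, also $|rN'(r)|\leq C(D+\e)$. So \eqref{eq:N-all} holds in this case too.
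\end{proof}

\begin{lemma}\label{lemma:D}
If the origin is $(\delta,R)$-sparse and $\delta$ is small and universal, then
\begin{equation*}
\int_\rho^{r_0}D(r)\frac{dr}r\leq Ce(r_0)+C\int_\rho^{r_0}\e(r)\frac{dr}r\quad\text{for }0<\rho<r_0.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:holder} and \eqref{eq:size}, $\norm{\mu_r}_{L^s(B_{1/2})}\leq C\delta^\gamma(|P|+e+\e)$. So Lemma \ref{lemma:decay} gives
\begin{equation*}
e(\tau r)-\frac{\e_0}2|P(\tau r)|\leq\Big(\frac14+C\delta^\gamma\Big)e(r)-\Big(\frac{\e_0}2-C\delta^\gamma\Big)|P(r)|+C\e(r).
\end{equation*}
If $C\delta^\gamma\leq\e_0/4$, it follows that
\begin{equation*}
D(\tau r)\leq\tfrac12D(r)+C\e(r).
\end{equation*}
On $[\tau r_0,r_0]$ we have $D\leq Ce(r_0)$ by \eqref{eq:e-compare}, which settles the case $\rho\geq\tau r_0$. For smaller $\rho$, integrate the last inequality over $[\rho/\tau,r_0]$ against $dr/r$ and absorb the first term on the right.
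\end{proof}

\begin{lemma}\label{lemma:sparse}
Under the assumption of Lemma \ref{lemma:D}, we have $S(r)\leq K$ for $r\leq r_0$, and $\int_0^{r_0/4}m(r)\frac{dr}r\leq K$. As $r\to0$, the matrices $U_\pm(r)$ converge and $e(r)\to0$.
\end{lemma}

\begin{proof}
For $0<\rho<r_0/2$ put
\begin{equation*}
J(\rho)=S(r_0)+\e(r_0)+\int_\rho^{r_0}\e(r)\frac{dr}r.
\end{equation*}
By \eqref{eq:size}, $\Psi(r_0)\leq CJ(\rho)$. Integrate Lemma \ref{lemma:Psi} over $[\rho,r_0]$, and use $\Psi(\rho)\geq0$ and Lemma \ref{lemma:D}. This gives
\begin{equation}\label{eq:mass}
\int_{\kappa\rho}^{r_0/4}m(r)\frac{dr}r\leq CJ(\rho).
\end{equation}
By \eqref{eq:U-bound}, we deduce that
\begin{equation}\label{eq:variation}
\sup_{[\rho,r_0]}|U_\pm|+\int_\rho^{r_0}|U_\pm'(r)|\,dr\leq CJ(\rho).
\end{equation}
Moreover, by \eqref{eq:e-compare} and $e\leq D+|P|$,
\begin{equation*}
e(\rho)\leq C\int_\rho^{2\rho}(D+|P|)\frac{dr}r\leq CJ(\rho).
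\end{equation*}
Hence $S(\rho)\leq CJ(\rho)$. Since $S(r_0)\leq K$ and $\omega$ is a Dini modulus, this means that
\begin{equation*}
S(\rho)\leq K+K\int_\rho^{r_0}r^{\beta-1}S(r)\,dr.
\end{equation*}
Clearly $S\leq K$ on $[r_0/2,r_0]$, so Gronwall's inequality gives $S\leq K$ on $(0,r_0]$. It follows that $J\leq K$ and $\e(r)\to0$. Letting $\rho\to0$ in \eqref{eq:mass} and \eqref{eq:variation}, we obtain the bound for $m$ and the convergence of $U_\pm(r)$.

Finally, $m(r)\leq C\int_r^{2r}m(\rho)\frac{d\rho}\rho\to0$. Thus $\mu_r\to0$ in $L^1(B_{1/2})$. By \eqref{eq:size}, $\mu_r$ is bounded in $L^2(B_{1/2})$, so $\mu_r\to0$ in $L^s(B_{1/2})$. Lemma \ref{lemma:decay} now gives $\limsup e\leq\frac14\limsup e$. As $e$ is bounded, $e(r)\to0$.
\end{proof}

At dense points no monotonicity formula is needed, because the force enters the energy estimate with a favorable sign.

\begin{lemma}\label{lemma:dense}
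Let the origin be $(\delta,R)$-dense, with $\delta$ small and universal. There are a universal $\tau_1\in(0,\frac18)$ and quadratic polynomials $q^k$ such that $|D^2q^k|\leq K$, the matrices $D^2q^k$ converge, and the functions
\begin{equation*}
v^k_\pm(x)=\frac{(u_\pm-q^k)(r_kx)}{r_k^2},\qquad r_k=\tau_1^kr_0,
\end{equation*}
satisfy $\norm{v^k_\pm}_{L^2(B_1)}+\norm{\nabla v^k_\pm}_{L^\infty(B_{1/2})}\leq K$ and $\norm{v_\pm^k}_{L^2(B_1)}\to0$.
\end{lemma}

\begin{proof}
Put $L=L_++L_-$. Choose $q^k$ so as to minimize $e_k=\sum_\pm\norm{v_\pm^k}_{L^2(B_1)}$ subject to $Lq^k=c_++c_-$. As before, Lemma \ref{lemma:gauge} applies to $q^k$. With
\begin{equation*}
S_k=|D^2q^k|+e_k,\qquad\e_k=\omega(r_k)+Kr_k^\beta(1+S_k),
\end{equation*}
it gives $\norm{\nabla v^k_\pm}_{L^\infty(B_{1/2})}\leq K(1+S_k)$ and $\norm{g_{\pm,r_k}}_{L^2(B_{1/2})}\leq C\e_k$.

Fix $k$, and write $r=r_k$, $v_\pm=v_\pm^k$, $d=v_+-v_-\geq0$ and $\mu_0=c_+-L_+q^k$. Then
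\begin{equation*}
L_\pm v_\pm=\pm(\mu_0-\mu_r)+g_{\pm,r}.
\end{equation*}
Testing the equation for $v_+$ with a nonnegative bump function and using $\mu_r\geq0$, we get $\mu_0\geq-C(e_k+\e_k)$. Next let $\zeta$ be a cutoff function for $B_{1/4}$ in $B_{1/2}$. Since $\mu_rd=0$,
\begin{equation*}
\sum_\pm\int A_\pm\nabla v_\pm\cdot\nabla(\zeta^2v_\pm)=-\mu_0\int\zeta^2d-\sum_\pm\int\zeta^2v_\pm g_{\pm,r}\leq C(e_k+\e_k)^2.
\end{equation*}
Hence $\norm{d}_{W^{1,2}(B_{1/4})}\leq C(e_k+\e_k)$. By \eqref{eq:holder}, $\norm{d}_{L^2(B_{1/4})}\leq C\delta^\gamma(e_k+\e_k)$.

Now $Lv_-=g_{+,r}+g_{-,r}-L_+d$. The operator $L^{-1}L_+$ is bounded on $L^2(\R^n)$ by Plancherel's theorem. Apply it to $d\,\mathbf 1_{B_{1/4}}$, and solve a Dirichlet problem for the terms $g_{\pm,r}$. This produces an $L$-harmonic function $h$ in $B_{1/4}$ with
\begin{equation*}
\norm{v_\pm-h}_{L^2(B_{1/4})}\leq C(\delta^\gamma e_k+\e_k).
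\end{equation*}
As in Lemma \ref{lemma:decay}, the Taylor polynomial of $h$ gives $e_{k+1}\leq C\tau_1e_k+C_{\tau_1}(\delta^\gamma e_k+\e_k)$. We fix $\tau_1$ and then $\delta$ so that
\begin{equation*}
e_{k+1}\leq\tfrac12e_k+C\e_k.
\end{equation*}
Also $|D^2q^{k+1}-D^2q^k|\leq C(e_k+e_{k+1})$, by the equivalence of norms on polynomials. Summation gives
\begin{equation*}
S_k+\sum_{j\leq k}e_j\leq CS_0+C\sum_{j<k}\e_j\leq K+K\sum_{j<k}r_j^\beta S_j.
\end{equation*}
By the discrete Gronwall inequality, $S_k\leq K$ and $\sum_je_j\leq K$. All the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:expansion}]
In both cases we have a geometric sequence $r_k\to0$, starting at $r_0$ and with universal ratio, and quadratic polynomials $q_\pm^k$ with the following properties. The matrices $D^2q_\pm^k$ are bounded by $K$ and converge to some $U_\pm^z$. The functions $v_\pm^k=(u_\pm-q_\pm^k)(r_k\,\cdot)/r_k^2$ satisfy
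\begin{equation*}
\norm{\nabla v_\pm^k}_{L^\infty(B_{1/2})}\leq K,\qquad e_k:=\sum_\pm\norm{v_\pm^k}_{L^2(B_1)}\leq K,\qquad e_k\to0.
\end{equation*}
In the sparse case take $r_k=2^{-k}r_0$ and $q_\pm^k=q_\pm^{r_k}$, and use Lemmas \ref{lemma:size} and \ref{lemma:sparse}. In the dense case use Lemma \ref{lemma:dense}. There $q_+^k=q_-^k$, so that $U_+^z=U_-^z$.

By \eqref{eq:interp}, $u_\pm-q_\pm^k=o(r_k^2)$ uniformly in $B_{r_k/2}$. In particular $q_\pm^k(0)=u_\pm(0)+o(r_k^2)$, and Proposition \ref{proposition:first} shows that $\nabla q^k_\pm(0)\to\xi_0$. Furthermore,
\begin{equation*}
|\nabla q_\pm^{k+1}(0)-\nabla q_\pm^k(0)|\leq Cr_k(e_k+e_{k+1}).
\end{equation*}
Hence $|\nabla q_\pm^k(0)-\xi_0|$ is at most $Kr_k$, and is $o(r_k)$. This proves \eqref{eq:expansion}. It also gives $|\nabla u_\pm-\xi_0|\leq Kr_k$ a.e. in $B_{r_k/2}$, which is \eqref{eq:C11} for $|x|<r_0/2$. For larger $|x|$, \eqref{eq:C11} follows from the Lipschitz bound.

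In the sparse case, Fubini's theorem and Lemma \ref{lemma:sparse} give
\begin{equation*}
\int_{B_{r_0/4}}\frac{\mu(x)}{|x|^n}\,dx=m(r_0/4)+n\int_0^{r_0/4}m(r)\frac{dr}r\leq K.
\end{equation*}
Testing \eqref{eq:main} with a cutoff function gives $\int_{B_{R/2}}\mu\leq K$, and \eqref{eq:potential} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:structure}]
If $\cC$ or its complement has upper density less than $\delta$ at $z\in\cC$, then $z$ is $(\delta,R)$-sparse or $(\delta,R)$-dense for some $R$. This proves (i).

For $z\in\cS$, subtracting the two expansions gives $w(z+x)=\frac12P_zx\cdot x+o(|x|^2)$. As $w\geq0$, we have $P_z\geq0$. As $w$ vanishes on $\cC$,
\begin{equation}\label{eq:tangent}
\dist(x-z,\ker P_z)=o(|x-z|)\quad\text{as }x\to z,\ x\in\cC.
\end{equation}
If $P_z\neq0$, its kernel is a proper subspace, so $\Theta(z,r)\to0$. This proves (ii).

By \eqref{eq:tangent}, the points of $\cS_0$ are isolated in $\cC$, so $\cS_0$ is countable. For $1\leq k\leq n-1$, let $\{\pi_i\}$ be a countable dense set of orthogonal projections of rank $k$. Let $E_{i,j}$ consist of those $z\in\cS_k$ for which
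\begin{equation*}
|(I-\pi_i)(x-z)|\leq\rho|\pi_i(x-z)|\quad\text{for all }x\in\cC\cap B_{1/j}(z).
\end{equation*}
By \eqref{eq:tangent}, these sets cover $\cS_k$. Any subset of $E_{i,j}$ of diameter less than $1/j$ is the graph of a $\rho$-Lipschitz map defined on a subset of the range of $\pi_i$. Kirszbraun's theorem extends this map to the whole range, and (iii) follows.
\end{proof}

\begin{remark}\label{remark:sharp}
The dimensions in (iii) are attained, and nothing can be said about the shape of $\cS_n$. Let $A_\pm$ be constant and nonproportional. Given any two numbers $c_\pm$, there is a quadratic polynomial $q$ with $L_\pm q=c_\pm$. For smooth $\phi\geq0$, the pair $u_+=q+\phi$, $u_-=q$ solves \eqref{eq:main} with $f_\pm=L_\pm u_\pm$. If $\phi=x_{k+1}^2+\dots+x_n^2$, then $\cS_k$ is a $k$-plane. If $\phi$ is small, vanishes exactly on a given closed null set, and does so to infinite order, then that set is $\cS_n$, while $f_\pm$ are as close to $c_\pm$ as we please. So no strict inequality between the loads excludes $\cS_n$.

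For proportional operators the situation is different. The proof gives $\tr(A_\pm U_\pm^z)=c_\pm$ at sparse points. Hence $P_z\neq0$ if $A_+=tA_-$ and $c_+\neq tc_-$, which is the usual nondegeneracy condition.
\end{remark}

\appendix

\section{A Monotonicity Formula for Two Operators}\label{section:apndx}

Let $A_\pm$ be constant symmetric matrices with $\lambda I\leq A_\pm\leq\lambda^{-1}I$, and let $L_\pm v=\tr(A_\pm D^2v)$. Suppose that $u_\pm\in W^{2,2}(B_R)$ satisfy
\begin{equation*}
L_\pm u_\pm=c_\pm\mp\mu+g_\pm,
\end{equation*}
where $c_\pm$ are constants, $\mu,g_\pm\in L^2(B_R)$ and $\mu\geq0$. For $0<r\leq R$ set
\begin{equation*}
m(r)=\frac1{r^n}\int_{B_r}\mu,\qquad G(r)=\frac1{r^n}\int_{B_{r/4}}(|g_+|+|g_-|),\qquad\kappa=\frac\lambda8.
\end{equation*}
Fix a smooth function $\chi\geq0$, depending only on $n$ and $\lambda$, such that $\eta(x)=\chi(|x|^2/2)$ has integral $1$, is supported in $B_{\sqrt\lambda/4}$ and is positive on the closure of $B_{\sqrt\lambda/8}$. Define
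\begin{equation}\label{eq:U}
U_\pm(r)=\int(D^2u_\pm)(rA_\pm^{1/2}x)\,\eta(x)\,dx,\qquad P(r)=U_+(r)-U_-(r).
\end{equation}
After a change of variables, $r$ appears only in the kernel, so these are smooth functions of $r$. Note that
\begin{equation}\label{eq:supports}
B_\kappa\subset A_\pm^{1/2}B_{\sqrt\lambda/8}\quad\text{and}\quad A_\pm^{1/2}B_{\sqrt\lambda/4}\subset B_{1/4}.
\end{equation}

\begin{lemma}\label{lemma:derivative}
With $y_\pm=A_\pm^{1/2}x$, and with $\chi,\chi'$ evaluated at $|x|^2/2$, we have
\begin{equation}\label{eq:derivative}
rU_\pm'(r)=\pm\int\mu(ry_\pm)\big(\chi A_\pm^{-1}+\chi'\,A_\pm^{-1}y_\pm\otimes A_\pm^{-1}y_\pm\big)\,dx+E_\pm,
\end{equation}
where $|E_\pm|\leq CG(r)$. In particular,
\begin{equation}\label{eq:U-bound}
|rU_\pm'(r)|\leq C\big(m(r/4)+G(r)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta(x)=\int_{|x|^2/2}^\infty\chi$. It is supported in $B_{\sqrt\lambda/4}$, and
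\begin{equation*}
\nabla\zeta=-\eta\,x,\qquad D^2\zeta=-\chi I-\chi'\,x\otimes x.
\end{equation*}
For a smooth function $v$, integration by parts gives
\begin{equation*}
\begin{split}
r\frac{d}{dr}\int(\p_{ij}v)(rx)\,\eta\,dx&=-\int\nabla\big[(\p_{ij}v)(rx)\big]\cdot\nabla\zeta\,dx\\
&=\int(\p_{ij}v)(rx)\,\Delta\zeta\,dx=\int(\Delta v)(rx)\,\p_{ij}\zeta\,dx.
\end{split}
\end{equation*}
By approximation, the first and last members agree for $v\in W^{2,2}$. Take $v(x)=u_\pm(A_\pm^{1/2}x)$, and multiply on both sides by $A_\pm^{-1/2}$. We obtain
\begin{equation*}
rU_\pm'(r)=\int(L_\pm u_\pm)(ry_\pm)\,A_\pm^{-1/2}D^2\zeta(x)A_\pm^{-1/2}\,dx.
\end{equation*}
The constant $c_\pm$ does not contribute, because $\int D^2\zeta=0$. Since $A_\pm^{-1/2}x=A_\pm^{-1}y_\pm$, the term $\mp\mu$ gives the integral in \eqref{eq:derivative}. The bounds follow from \eqref{eq:supports}.
\end{proof}

For symmetric matrices $X$ and $Y$ define
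\begin{equation}\label{eq:product}
\langle X,Y\rangle=\tr(A_+XA_-Y)=\tr(A_-XA_+Y).
\end{equation}
The two traces agree by transposition and cyclic permutation. This is a scalar product, since $\langle X,Y\rangle$ is the Hilbert--Schmidt product of $A_+^{1/2}XA_-^{1/2}$ and $A_+^{1/2}YA_-^{1/2}$. Put
\begin{equation*}
N(r)=\langle P(r),P(r)\rangle^{1/2},\quad\text{so that}\quad\lambda|P|\leq N\leq\sqrt n\,\lambda^{-1}|P|.
\end{equation*}

\begin{theorem}\label{theorem:mono}
There are universal $\theta,c_0>0$ with the following property. Suppose that, for some $r$, the matrix $P=P(r)$ is nonzero and
\begin{enumerate}[(i)]
\item $P\geq-\theta|P|I$;
\item $|Py|\leq\theta|P|$ for a.e. $y\in B_{1/4}$ with $\mu(ry)>0$.
\end{enumerate}
Then
\begin{equation*}
rN'(r)\geq2c_0m(\kappa r)-c_0m(r/4)-CG(r).
\end{equation*}
\end{theorem}

\begin{proof}
Using the first trace in \eqref{eq:product} for the upper sign and the second for the lower sign, we find
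\begin{equation*}
\langle A_\pm^{-1},P\rangle=\tr(A_\mp P),\qquad\langle A_\pm^{-1}y\otimes A_\pm^{-1}y,P\rangle=A_\mp A_\pm^{-1}y\cdot Py.
\end{equation*}
Hence Lemma \ref{lemma:derivative} gives
\begin{equation*}
\begin{split}
rNN'=\langle rP',P\rangle&=\sum_\pm\int\mu(ry_\pm)\big(\chi\tr(A_\mp P)+\chi'\,A_\mp A_\pm^{-1}y_\pm\cdot Py_\pm\big)\,dx\\
&\quad+\langle E_+-E_-,P\rangle.
\end{split}
\end{equation*}
Let $\theta\leq\lambda^2/(2n)$. By (i), the largest eigenvalue of $P$ is $|P|$, and all others are at least $-\theta|P|$. Computing the trace in an eigenbasis of $P$, we get
\begin{equation*}
\tr(A_\mp P)\geq\lambda|P|-n\lambda^{-1}\theta|P|\geq\frac\lambda2|P|.
\end{equation*}
By (ii), $|A_\mp A_\pm^{-1}y_\pm\cdot Py_\pm|\leq\lambda^{-2}\theta|P|$ a.e. where $\mu(ry_\pm)\chi'\neq0$. In view of \eqref{eq:supports}, we arrive at
\begin{equation*}
rNN'\geq|P|\big(c\,m(\kappa r)-C\theta\,m(r/4)-CG(r)\big),
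\end{equation*}
with $c$ and $C$ independent of $\theta$. Since $N$ and $|P|$ are comparable, division by $N$ gives
\begin{equation*}
rN'\geq2c_0m(\kappa r)-C\theta\,m(r/4)-CG(r),
\end{equation*}
with $c_0$ independent of $\theta$. It remains to choose $\theta$ so that $C\theta\leq c_0$.
\end{proof}

\begin{thebibliography}{MMRSV}

\bibitem[ACF]{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. \textbf{282} (1984), 431--461.

\bibitem[ALS]{ALS} J. Andersson, E. Lindgren and H. Shahgholian, \emph{Optimal regularity for the no-sign obstacle problem}, Comm. Pure Appl. Math. \textbf{66} (2013), 245--262.

\bibitem[ASW]{ASW} J. Andersson, H. Shahgholian and G. S. Weiss, \emph{Uniform regularity close to cross singularities in an unstable free boundary problem}, Comm. Math. Phys. \textbf{296} (2010), 251--270.

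\bibitem[C]{C} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem[CDS1]{CDS1} L. Caffarelli, D. De Silva and O. Savin, \emph{The two membranes problem for different operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 899--932.

\bibitem[CDS2]{CDS2} L. Caffarelli, D. De Silva and O. Savin, \emph{Two-phase anisotropic free boundary problems and applications to the Bellman equation in 2D}, Arch. Ration. Mech. Anal. \textbf{228} (2018), 477--493.

\bibitem[CDV]{CDV} L. Caffarelli, L. Duque and H. Vivas, \emph{The two membranes problem for fully nonlinear operators}, Discrete Contin. Dyn. Syst. \textbf{38} (2018), 6015--6027.

\bibitem[CV]{CV} M. Chipot and G. Vergara-Caffarelli, \emph{The $N$-membranes problem}, Appl. Math. Optim. \textbf{13} (1985), 231--249.

\bibitem[FS]{FS} A. Figalli and J. Serra, \emph{On the fine structure of the free boundary for the classical obstacle problem}, Invent. Math. \textbf{215} (2019), 311--366.

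\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[KS]{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem[MMRSV]{MMRSV} J. Mateu, M. G. Mora, L. Rondi, L. Scardia and J. Verdera, \emph{Explicit minimisers for anisotropic Coulomb energies in 3D}, Adv. Math. \textbf{434} (2023).

\bibitem[Mo]{Mo} R. Monneau, \emph{On the number of singularities for the obstacle problem in two dimensions}, J. Geom. Anal. \textbf{13} (2003), 359--389.

\bibitem[SY1]{SY1} O. Savin and H. Yu, \emph{On the multiple membranes problem}, J. Funct. Anal. \textbf{277} (2019),1581--1602.

\bibitem[SY2]{SY2} O. Savin and H. Yu, \emph{Regularity of the singular set in the fully nonlinear obstacle problem}, J. Eur. Math. Soc. \textbf{25} (2023), 571--610.

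\bibitem[Si]{Si} L. Silvestre, \emph{The two membranes problem}, Comm. Partial Differential Equations \textbf{30} (2005), 245--257.

\bibitem[ST]{ST} N. Soave and S. Terracini, \emph{An anisotropic monotonicity formula, with applications to some segregation problems}, J. Eur. Math. Soc. \textbf{25} (2023), 3727--3765.

\bibitem[V]{V} G. Vergara Caffarelli, \emph{Regolarit\`a di un problema di disequazioni variazionali relativo a due membrane}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. \textbf{50} (1971), 659--662.

\bibitem[W]{W} G. S. Weiss, \emph{A homogeneity improvement approach to the obstacle problem}, Invent. Math. \textbf{138} (1999), 23--50.

\end{thebibliography}

\end{document}
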